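\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\calclayout
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Kissing Polynomials at All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomials orthogonal on $[-1,1]$ with respect to the oscillatory weight $e^{i\omega z}$. Their strong asymptotics for large degree $n$ are known when $\lambda=\omega/n$ is held fixed. Above a critical value $\lambda_c$, an exceptional set of odd degrees has had to be excluded.

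We prove strong asymptotics with an error of order $1/n$, uniformly for all $\omega\geq0$ and with no exceptional set. This covers the whole transition at $\lambda_c$, where the curve of zeros breaks in two, and the limit $\lambda\to\infty$. The main new step is a parametrix for the transition, in which the spectral curve is fixed by an integrality condition and the theta function is corrected by a Stirling factor.

As applications, for large odd $n$ we enumerate all frequencies at which the polynomial degenerates and locate each of them within $\Boh(1/n)$. We also show that the associated Gaussian quadrature converges geometrically, uniformly in $\omega$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gaussian quadrature for the Fourier integral $\int_{-1}^1f(z)e^{i\omega z}\,dz$ requires a nonzero polynomial $P_n$, of degree at most $n$, such that
\begin{equation}\label{eq:orth}
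\int_{-1}^1P_n(z)z^je^{i\omega z}\,dz=0,\qquad j=0,\dots,n-1.
\end{equation}
There is a unique monic solution $p_n$ of degree $n$ exactly when the Hankel determinant
$$
D_n(\omega)=\det\left(\int_{-1}^1z^{j+l}e^{i\omega z}\,dz\right)_{j,l=0}^{n-1}
$$
is nonzero. Asheim, Dea\~no, Huybrechs and Wang \cite{ADHW} proposed the zeros of $p_n$, with $n$ even, as quadrature nodes. The resulting rule is that of Gauss and Legendre at $\omega=0$, and its error is $\Boh(\omega^{-n-1})$ as $\omega\to\infty$ with $n$ fixed. Celsus, Dea\~no, Huybrechs and Iserles \cite{CDHI} proved that $D_n$ has no real zeros for even $n$. For odd $n$ it does have real zeros, called \emph{kissing points}. At such a point $P_n$ drops in degree and has the same zeros as $p_{n-1}$.

The behavior for large $n$ depends on $\lambda=\omega/n$ and on the positive root $\lambda_c\approx1.325$ of
\begin{equation}\label{eq:h0}
h_0(\lambda):=\log\frac{2+\sqrt{\lambda^2+4}}{\lambda}-\frac{\sqrt{\lambda^2+4}}{2}.
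\end{equation}
For fixed $\lambda<\lambda_c$, Dea\~no \cite{De} found strong asymptotics, with the zeros accumulating on one arc. For fixed $\lambda>\lambda_c$, Celsus and Silva \cite[Theorem~2.4]{CS} did the same with two arcs. For odd $n$, they require a certain phase to stay a fixed distance away from $2\pi\Z$. Barhoumi \cite{Ba} extended both results to weights of Jacobi type, again along subsequences when $\lambda>\lambda_c$, and treated $\lambda=\lambda_c$ with error $\Boh(n^{-1/2})$. Barhoumi, Celsus and Dea\~no \cite{BCD} described the phase diagram for complex $\lambda$, and computed the recurrence coefficients inside each phase and in double scaling limits at the breaking curves.

These results do not control $P_n$ along an arbitrary sequence $(n,\omega)$. They leave out sequences along which $\lambda$ decreases slowly to $\lambda_c$, those along which both $n$ and $\lambda$ tend to infinity, and those which approach kissing points. The goal of this paper is to remove all three restrictions.

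\section{Statement of Main Results}

We begin with the spectral curve of \cite{CS}, keeping its modulus free. For $\lambda>0$ and $s=x^2$ with $x\geq0$, put
$$
z_c=\frac{2i}{\lambda},\qquad z_*=z_c+x,\qquad J=[z_c-x,z_c+x],
$$
and
$$
w=(z^2-1)^{1/2},\quad r=((z-z_c)^2-s)^{1/2},\quad W=rw,\quad \xi=\frac{i\lambda}{2}\frac rw,\quad \Phi=z+w .
$$
The roots $w$ and $r$ behave like $z$ at infinity and are cut along $[-1,1]$ and $J$, respectively. Define constants $b$ and $\epsilon$ by counterclockwise integrals around $J$,
$$
\frac1b=\frac1{2\pi}\oint_J\frac{dz}{W},\qquad \epsilon=-\frac1{2\pi i}\oint_J\xi\,dz .
$$
Let $\Gamma_0$ be an arc from $-1$ to $z_c-x$ in the region $\re z\leq 0$, $0\leq\im z\leq2/\lambda$. Off $[-1,1]\cup\Gamma_0\cup J$ we set
$$
\phi(z)=\int_1^z\xi\,dz\pmod{2\pi i},\qquad u(z)=ib\int_1^z\frac{dz}{W},\qquad v(z)=u(z)-u(\infty).
$$
Finally, let $h=\re\phi(z_*)$ and $q=e^{u(z_*)}$, with $q=0$ if $s=0$.

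We will see that $b>0$, that $0\leq q<1$, and that $\epsilon$ and $h$ increase with $s$. For $\lambda>\lambda_c$ the \emph{Boutroux condition} $h=0$ has a unique solution $s=s_*(\lambda)$. For $\lambda\leq\lambda_c$ we put $s_*=0$. The function $\epsilon_*(\lambda)=\epsilon(\lambda,s_*(\lambda))$ increases from $0$ to $\infty$ on $[\lambda_c,\infty)$; it is $|\kappa|/\pi$ in the notation of \cite{CS}. With $s=s_*$, let
$$
\Lambda_\lambda=\{0<\im z<2/\lambda:\ \re\phi<0\},\qquad \gamma_\lambda=\overline{\{0<\im z<2/\lambda:\ \re\phi=0\}},
$$
and let $\Lambda_0=\emptyset$, $\gamma_0=[-1,1]$. Then $\gamma_\lambda$ is the arc of \cite{De}, or the pair of arcs of \cite{CS}. For large $\lambda$ these arcs have size of order $1/\lambda$, so we work on the set
$$
\Omega_\delta=\{z:\ \Delta(z)\geq\delta\},\qquad \Delta(z)=(1+\lambda)\dist(z,\gamma_\lambda).
$$

Our approximation to $P_n$ is
\begin{equation}\label{eq:model}
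\PP_n(z)=\frac{e^{n\phi(z)-i\omega z/2}}{W(z)^{1/2}}\,\frac{T(v(z))}{S(v(z))},\qquad S(v)=\sum_{j\geq1}(-1)^{j-1}q^{j(j-1)}\sinh\big((j-\tfrac12)v\big).
\end{equation}
It does not depend on $\Gamma_0$. Inside $\Lambda_\lambda$ it is always understood to be continued analytically from the lower half plane across $(-1,1)$. The modulus $s$ and the theta series $T$ are chosen as follows, where $\eta>0$ is small.

\begin{enumerate}[(I)]
\item If $\lambda\leq\lambda_c-\eta$, then $s=0$ and $T=1$. Up to a constant factor, $\PP_n=(\Phi/w)^{1/2}\Phi^ne^{i\omega(w-z)/2}$, and we use this expression also for $\omega=0$.

\item If $|\lambda-\lambda_c|<\eta$, let $k$ be an integer nearest to $n\epsilon_*(\lambda)$, and determine $s$ by $n\epsilon(\lambda,s)=k$. Then
\begin{equation}\label{eq:TII}
T(v)=1+\sum_{j\geq1}q^{j(j-1)}\big(t_+^je^{-jv}+t_-^je^{jv}\big).
\end{equation}
For $k\geq1$ we take
$$
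t_\pm=qt^{\pm1},\qquad t=(-1)^ne^{-2nh}\,\frac{k!}{\sqrt{2\pi k}}\Big(\frac ek\Big)^k .
$$
For $k=0$ we take the limiting values
$$
t_-=0,\qquad t_+=\frac{(-1)^n\lambda\, e^{-2nh_0(\lambda)}}{2\sqrt{2\pi n}\,(\lambda^2+4)^{3/4}} .
$$

\item If $\lambda\geq\lambda_c+\eta$, then $s=s_*(\lambda)$ and, with $\nu=n\epsilon_*(\lambda)$,
$$
T(v)=\sum_{j\in\Z}(-1)^{nj}q^{(j-\nu)^2}e^{-(j-\nu)v}.
$$
\end{enumerate}

For odd $n$ in ranges (II) and (III), the function $T(v(z))$, continued in the same way, has one simple zero $a=a(n,\omega)$ on $i\R\cup\{\infty\}$. Apart from this, $\PP_n$ has no zeros in $\Omega_\delta$. We write $\chi$ for the chordal distance on the Riemann sphere.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$. For every sufficiently small $\eta>0$ there are constants $C$ and $n_0$ such that the following holds for all $n\geq n_0$ and all $\omega\geq0$. The polynomial $P_n$ is unique up to a constant factor. This factor can be chosen so that, for $z\in\Omega_\delta$,
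\begin{equation}\label{eq:even}
\left|\frac{P_n(z)}{\PP_n(z)}-1\right|\leq\frac{C}{(n+\omega)\dist(z,\gamma_\lambda)}
\end{equation}
if $n$ is even or $\lambda$ is in range {\rm(I)}, and
\begin{equation}\label{eq:odd}
\left|\frac{P_n(z)}{\PP_n(z)}-1\right|\leq\frac{C}{n\,\chi(z,a)}
\end{equation}
in the remaining cases.
\end{theorem}

The order $1/n$ cannot be improved, since at $\omega=0$ the Legendre polynomials have the relative correction $1/(4n(\Phi^2-1))$. At $\lambda=\lambda_c$ the coefficient $t_+$ has order $n^{-1/2}$, which accounts for the larger error in \cite{Ba}. The exceptional set of \cite{CS} corresponds to $a$ being close to $\infty$. Formula \eqref{eq:odd} remains valid there, because $P_n$ is not forced to be monic. We do not state formulas on the arcs themselves, and we make no attempt to compute $n_0$.

\begin{corollary}\label{cor:zeros}
For large $n$ and all $\omega\geq0$, the polynomial $P_n$ has at most one zero in $\Omega_\delta$. Such a zero occurs only for odd $n$, is purely imaginary, and lies within chordal distance $\Boh(1/n)$ of $a$. If $\omega/n\to\lambda\in[0,\infty)$, then the normalized zero counting measures of $P_n$ converge weakly to $\pi^{-1}|\xi|\,|dz|$ on $\gamma_\lambda$, along the full sequence of degrees.
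\end{corollary}

We next describe the frequencies at which the monic polynomial fails to exist. For $j\geq1$, define $\omega^0_{n,j}$ and $\rho_j$ by
$$
n\,\epsilon_*\big(\omega^0_{n,j}/n\big)=j-\tfrac12,\qquad \rho_j=\frac{(j-1)!}{\sqrt{2\pi}}\left(\frac{e}{j-\frac12}\right)^{j-\frac12}=1+\Boh(1/j).
$$
Let $b_{n,j}$ be the value of $b$ at $\lambda=\omega^0_{n,j}/n$ and $s=s_*(\lambda)$.

\begin{theorem}\label{thm:kiss}
For all sufficiently large odd $n$, the zeros of $D_n$ in $[0,\infty)$ are simple and form an infinite sequence $\omega_{n,1}<\omega_{n,2}<\cdots$. Uniformly in $j\geq1$,
\begin{equation}\label{eq:kiss}
\omega_{n,j}=\omega^0_{n,j}-\frac{\log\rho_j}{b_{n,j}}+\Boh\Big(\frac1n\Big).
\end{equation}
For fixed $j$, with $b_c=\sqrt{\lambda_c^2+4}/\lambda_c$,
\begin{equation}\label{eq:kissfixed}
\omega_{n,j}=\lambda_cn+\frac1{b_c}\left[\big(j-\tfrac12\big)\log\big(4\lambda_cb_c^3\,n\big)+\log\frac{\sqrt{2\pi}}{(j-1)!}\right]+\Boh\Big(\frac{\log^2n}{n}\Big).
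\end{equation}
\end{theorem}

Finally, for even $n$ let $\mathcal G_n^\omega[f]$ be the Gaussian rule, that is, the integral against $e^{i\omega z}$ of the Hermite interpolant of $f$ at the zeros of $p_n$. Let $\mathcal K$ be the closure of $\bigcup_{\lambda\geq0}(\Lambda_\lambda\cup\gamma_\lambda)$. This set is compact and contains $[-1,1]$.

\begin{theorem}\label{thm:quad}
Let $\mathcal C$ be a smooth Jordan curve surrounding $\mathcal K$. There are $C,c>0$ such that, for all large even $n$, all $\omega\geq0$, and all $f$ holomorphic on and inside $\mathcal C$,
$$
\left|\int_{-1}^1f(z)e^{i\omega z}\,dz-\mathcal G_n^\omega[f]\right|\leq Ce^{-cn}\min\Big\{1,\frac{Cn}{\omega}\Big\}^{n+1}\max_{\mathcal C}|f| .
$$
\end{theorem}

\subsection*{Overview of the Paper}
Sections~\ref{sec:boutroux} and~\ref{sec:arcs} study the spectral curve and the arcs $\gamma_\lambda$, uniformly in $\lambda$. Sections~\ref{sec:rhp}--\ref{sec:local} contain the Riemann-Hilbert analysis, which follows \cite{DKMVZ,KMVV,De,CS} in outline. Odd degrees are read off from the second row of the problem of the next even degree, so that no parametrix ever degenerates.

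We treat the transition at $\lambda_c$ as the birth of a cut at $J$. That phenomenon was studied for real weights in \cite{Ey,Cl,Mo,BL}, where the Hermite parametrix appears, and in \cite{BLM} with a population of the new cut growing more slowly than $n$. Here the population $k$ ranges from $0$ to a fixed multiple of $n$. The global parametrix is matched exactly to the norm of the Hermite polynomial, and this is what keeps the error at $\Boh(1/n)$. The estimate needed for Hermite polynomials is proved in Appendix~\ref{app}. The main results are proved in Sections~\ref{sec:proofs} and~\ref{sec:kiss}.

Throughout, $C$ and $c$ are positive constants independent of $n$ and $\omega$, and $A\asymp B$ means $cB\leq A\leq CB$.

\section{The Boutroux Condition and its Quantization}\label{sec:boutroux}

The reflection $z\mapsto-\overline z$ carries the differentials $\xi\,dz$ and $i\,dz/W$ to their complex conjugates. Collapsing the contours onto $J$ and using this symmetry gives, for $s>0$,
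\begin{equation}\label{eq:beps}
\frac1b=\frac1\pi\int_{-x}^x\frac{\im w}{|w|^2}\frac{dy}{\sqrt{s-y^2}},\qquad \epsilon=\frac{\lambda}{2\pi}\int_{-x}^x\frac{\im w}{|w|^2}\sqrt{s-y^2}\,dy,
\end{equation}
where $w=w(z_c+y)$. Thus $b$ and $\epsilon$ are positive, and $b\geq2/\lambda$ because $|w|\geq\im z$. In particular $\re\phi$ is single valued and symmetric, and it vanishes at $\pm1$. For $s=0$, with $\Phi_c=|\Phi(z_c)|$, differentiation shows that
\begin{equation}\label{eq:szero}
b=\frac{\sqrt{\lambda^2+4}}{\lambda},\qquad \phi=\log\Phi+\frac{i\lambda w}{2},\qquad e^u=\frac{\Phi-i\Phi_c}{1-i\Phi_c\Phi},\qquad h=h_0(\lambda).
\end{equation}

\begin{lemma}\label{lem:periods}
We have $\phi(z_*)=h+i\pi/2$ and $e^{2u(\infty)}=-\beta^2$ for some $\beta>0$. For $s>0$,
\begin{equation}\label{eq:q}
\log q=-\frac b2\int_\R\frac{dy}{|W(iy)|},\qquad \frac{\partial\epsilon}{\partial s}=\frac{\lambda}{4b}.
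\end{equation}
As a function of $(\lambda,\epsilon)$, the constant $h$ satisfies
\begin{equation}\label{eq:dh}
\frac{\partial h}{\partial\epsilon}=-\log q,\qquad\frac{\partial h}{\partial\lambda}=-\frac b2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:szero} we may assume $s>0$. Move the cuts of $W$ and $\xi$ to the segment $[1,z_*]$ and its reflection. Then $2u(z_*)$ and $2\phi(z_*)$ are counterclockwise integrals around $[1,z_*]$. Expand this loop to the imaginary axis and a large half circle. On the axis, $W=-|W|$ and $\xi\,dz$ is real, while $\xi=i\lambda/2+1/z+\Boh(z^{-2})$ at infinity. This gives the formula for $\log q$ and $\im\phi(z_*)=\pi/2$.

The period of $du$ around $[-1,1]$ is $-2\pi i$, so $e^{u(-1)}=-1$. By symmetry $e^{u(-\overline z)}=-\overline{e^{u(z)}}$, and hence $e^{u(\infty)}$ is imaginary.

Since $\partial_s\xi=-i\lambda/(4W)$, we get $\partial_s\epsilon=\lambda/(4b)$ and $\partial_\epsilon\phi=-u$. As $\xi(z_*)=0$, this yields $\partial_\epsilon h=-\log q$.

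Let $\dot\phi=\partial_\lambda\phi$ at fixed $\epsilon$. This function is single valued off $[-1,1]\cup J$ and equals $iz/2+\Boh(1)$ at infinity. The sum of its boundary values is $0$ on $[-1,1]$ and $2\partial_\lambda h$ on $J$. The integral of $\dot\phi\,du$ over a large circle is $-\pi ib$. Collapsing the circle onto the cuts gives $2\pi i\,\partial_\lambda h$ for the same integral.
\end{proof}

The existence of $s_*$ is due to \cite{CS}. We need some additional uniform information.

\begin{prop}\label{prop:boutroux}
For $\lambda>\lambda_c$ the equation $h=0$ has a unique root $s_*=x_*^2$, and $x_*\in(0,1)$. Moreover, $x_*\to0$ as $\lambda\searrow\lambda_c$, and $\lambda(1-x_*)\to0$ as $\lambda\to\infty$. Finally,
\begin{equation}\label{eq:epsprime}
\epsilon_*'(\lambda)=\frac{b}{2\log(1/q)}=\left(\int_\R\frac{dy}{|W(iy)|}\right)^{-1}.
\end{equation}
For $\lambda\geq\lambda_c+\eta$ we have $|W(iy)|\asymp1+y^2$, and hence $\epsilon_*'\asymp1$.
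\end{prop}

\begin{proof}
The function $h$ is continuous, strictly increasing in $s$ by Lemma~\ref{lem:periods}, and negative at $s=0$. For $s=1$, on the segment from $1$ to $z_*$ we have $\arg r\in(-\frac\pi2,-\frac\pi4)$ and $\arg w\in(\frac\pi4,\frac\pi2)$. The vertical derivative of $\re\phi$, which is $-\frac\lambda2\re(r/w)$, is therefore positive there. So $h>0$ at $s=1$. This gives existence and uniqueness. The limit at $\lambda_c$ follows from $h_0(\lambda_c)=0$ and monotonicity.

Now let $x=1+p/\lambda$ with $p\in\R$ fixed, and put $\zeta=\lambda(z-1)$ and $\zeta_*=p+2i$. As $\lambda\to\infty$,
\begin{equation}\label{eq:scaled}
\xi\,dz\to\frac i2\Big(\frac{\zeta-\zeta_*}{\zeta}\Big)^{1/2}d\zeta,\qquad \phi(z_*)\to\frac{\pi\zeta_*}{4}.
\end{equation}
Thus $h\to\pi p/4$, and monotonicity gives $\lambda(1-x_*)\to0$.

Formula \eqref{eq:epsprime} follows from \eqref{eq:q} and \eqref{eq:dh}. The last claim follows from $|W(iy)|^2=(1+y^2)((y-2/\lambda)^2+x_*^2)$.
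\end{proof}

For the rest of this section $(\lambda,s)$ is near $(\lambda_c,0)$, and $y=z-z_c$. Both $b$ and $\epsilon$ are analytic in $(\lambda,s)$, and $\epsilon$ can be used as a coordinate in place of $s$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}[(a)]
\item We have $\log q=\frac12\log\epsilon+\ell(\lambda,\epsilon)$, where $\ell$ is real analytic near $(\lambda_c,0)$ and $e^{-2\ell(\lambda,0)}=4\lambda b^3=4(\lambda^2+4)^{3/2}/\lambda^2$.
\item There is a conformal map $\mathcal F(y)$ on a fixed disc around $0$, depending analytically on $(\lambda,s)$ and fixing $\pm x$, such that
$$
\xi\,dz=f_0\,(\mathcal F^2-s)^{1/2}\,d\mathcal F,\qquad f_0=2\epsilon/s>0 .
$$
At $s=0$ we have $f_0=\lambda/(2b)$ and $\mathcal F'(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make an observation. Suppose that $f$ is analytic in $(y,\lambda,s)$ and $\oint_Jf\,dy/r=0$. Then $f/r=(rB)'$ with $B$ analytic in all three variables. Indeed, for $s\neq0$ the primitive of $f/r$ that vanishes at $x$ is single valued off $J$, changes sign across $J$, and vanishes at $-x$. Its quotient $B$ by $r$ is thus holomorphic. On a fixed annulus, the constant of integration is determined by $\oint B\,dy=0$. So $B$ is analytic in the parameters there, and Cauchy's formula extends this to the disc.

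If instead $\oint_Jfr\,dy=0$, apply the observation to $fr^2$. The identity $r^2B'+yB=fr^2$ shows that $B$ is divisible by $r^2$. After renaming, $fr=(r^3B)'$.

For (a), take $f=ib/w-1$. This gives
$$
u=\log(q/x)+\log(y+r)+rB .
$$
Evaluating at a fixed point $y\neq0$ shows that $\log(q/x)$ is analytic in $(\lambda,s)$. At $s=0$, \eqref{eq:szero} gives $q/x=\frac12(e^u)'(z_c)=1/(4b^2)$. Since $\epsilon=\lambda s/(4b)+\Boh(s^2)$, part (a) follows.

For (b) we use the homotopy method of Moser \cite{Mos}. Write $\xi=f_1r$ with $f_1=i\lambda/(2w)$. The differentials $f_1r\,dy$ and $f_0r\,dy$ have the same period, so $(f_1-f_0)r=(r^3B)'$. For $0\leq\tau\leq1$ let $f_\tau=(1-\tau)f_0+\tau f_1$, and let $\Theta_\tau$ be the flow of the time dependent vector field $-r^2B/f_\tau$. At $s=0$ we have $f_\tau(0)=\lambda/(2b)$, and the field is $\Boh(y^2)$. Hence, for parameters near $(\lambda_c,0)$, the flow exists on a fixed small disc up to time $1$. It fixes $\pm x$, and
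$$
\frac{d}{d\tau}\,\Theta_\tau^*(f_\tau r\,dy)=\Theta_\tau^*\big(d(r^3B)-d(r^3B)\big)=0 .
$$
Take $\mathcal F=\Theta_1^{-1}$.
\end{proof}

Part (a) shows that the value of $t_+$ prescribed for $k=0$ is the limit of $qt$ as $k\searrow0$.

\begin{lemma}\label{lem:tbound}
In range {\rm(II)}, $|t_\pm|\leq C_*$ for a constant $C_*\geq2$ that does not depend on the small number $\eta$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda>\lambda_c$. By \eqref{eq:dh},
$$
nh=\int_{n\epsilon_*}^k\log\frac1{q(\lambda,\nu/n)}\,d\nu .
$$
The interval of integration has length at most $\frac12$, and $q(\lambda,\nu/n)\asymp\sqrt{\nu/n}$. For $k\geq1$ we get $|2nh|\leq\log(1/q)+\Boh(1)$, so $|t|^{\pm1}\leq C/q$ by Stirling's formula. For $k=0$ we get $-2nh\leq\frac12\log n+\Boh(1)$, so $t_+$ is bounded. If $\lambda\leq\lambda_c$, then $k=0$ and $h\geq0$.
\end{proof}

The analysis in range (II) will use only two facts about $k$: that $k/n$ is small, and that $|t_\pm|\leq C_*$. Theorem~\ref{thm:main} therefore holds for every integer $k\geq0$ with these properties. This is needed in Section~\ref{sec:kiss}.

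\section{The Limiting Arcs}\label{sec:arcs}

In this section $s=s_*(\lambda)$. Let $g=-\re\phi$ in $\Lambda_\lambda$ and $g=\re\phi$ elsewhere, extended by continuity. For fixed $\lambda$, much of the next statement is contained in \cite{De,CS}. We give a direct proof, which makes the uniformity evident.

\begin{prop}\label{prop:arcs}
\begin{enumerate}[(a)]
\item For $\lambda\leq\lambda_c$, the set $\gamma_\lambda$ is an arc from $-1$ to $1$. It passes through $z_c$ only if $\lambda=\lambda_c$. For $\lambda>\lambda_c$, it consists of an arc $\gamma_2$ from $z_*$ to $1$ in the right half plane and its reflection $\gamma_1$. It depends continuously on $\lambda\geq0$ in the Hausdorff metric.
\item The function $g$ is harmonic off $\gamma_\lambda$, vanishes on $\gamma_\lambda$, and is positive on both sides of each arc.
\item For $\lambda>\lambda_c$, $g$ is strictly decreasing along the upward vertical rays from $z_*$ and $-\overline{z_*}$. Its derivative along them is at most $-\lambda/4$ at distance greater than $C/\lambda$ from these points.
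\item As $\lambda\to\infty$, the arc $\lambda(\gamma_2-1)$ converges to an arc from $2i$ to $0$. In the variable $\zeta=\lambda(z-1)$, the function $g$ converges locally uniformly to a function with the properties in {\rm(b)} and {\rm(c)}.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the half strip $\re z>0$, $0\leq\im z\leq2/\lambda$, with boundary values taken from inside. There $\arg w\in[0,\frac\pi2]$ and $\arg r\in[-\frac\pi2,0]$. The two arguments are never both zero, and never both of modulus $\frac\pi2$. Hence $\re\xi>0$ away from the branch points. So $\re\phi$ is strictly increasing on each horizontal half line, and it tends to $+\infty$. In particular, its value at $0$ from above is negative.

On the segment $(0,z_c)$ we have $\im\xi<0$, so $\re\phi$ increases upwards. Its limit at $z_c$ is $h_0>0$ if $\lambda<\lambda_c$, is zero if $\lambda=\lambda_c$, and is less than $h=0$ if $\lambda>\lambda_c$. Each horizontal half line on which $\re\phi$ starts out negative contains exactly one zero. This zero is a change of sign, so it moves continuously with the height and with $\lambda$. As $\lambda\to0$, the zero on the imaginary axis tends to $0$ by \eqref{eq:szero}. This proves (a) and the signs in (b).

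The boundary values of $\re\phi$ sum to zero on $[-1,1]$, and also on $J$ when $h=0$. This gives the harmonicity in (b).

Above $z_*$, both $\arg r$ and $\arg w$ lie in $(0,\frac\pi2)$, so the vertical derivative $-\frac\lambda2\re(r/w)$ is negative. Since $|z_*-1|\leq C/\lambda$, we have $|r/w-1|\leq\frac12$ at distance greater than $C/\lambda$ from $\pm1$, with a larger $C$. This proves (c).

For (d), apply the same monotonicity arguments to the limit \eqref{eq:scaled} with $p=0$, in the strip $0\leq\im\zeta\leq2$. On each horizontal line, the real part of the primitive increases strictly from $-\infty$ to $+\infty$.
\end{proof}

Parts (a) and (d) also show that $\mathcal K$ is compact.

\section{Asymptotic Analysis -- Part I}\label{sec:rhp}

Let $m=n$ if $n$ is even or $\lambda$ is in range (I), and let $m=n+1$ otherwise. We use the matrices $\sigma_3=\operatorname{diag}(1,-1)$ and
$$
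U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad i\sigma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
which satisfy $U=L\,i\sigma_2\,L$.

For a contour $\Gamma$ from $-1$ to $1$, the problem of Fokas, Its and Kitaev \cite{FIK} asks for a matrix $Y$, analytic off $\Gamma$, such that
$$
Y_+=Y_-\begin{pmatrix}1&e^{i\omega z}\\0&1\end{pmatrix}\ \text{ on }\Gamma,\qquad Y=(I+\Boh(1/z))z^{m\sigma_3}\ \text{ as }z\to\infty .
$$
At $\pm1$, the first column is bounded and the second is at most logarithmic. This problem is solvable if and only if $D_m\neq0$. In that case $P_m$ and $P_{m-1}$ are unique up to constant factors, and they are given by $Y_{11}$ and $Y_{21}$. The entry $Y_{12}$ is the Cauchy transform of $p_me^{i\omega z}$ along $\Gamma$. The matrix $Ye^{i\omega z\sigma_3/2}$ has the constant jump $U$.

We now choose $\Gamma$, the lenses, and small discs around the endpoints of $\gamma_\lambda$. All lenses and discs are placed inside the set $\{\Delta<\delta/2\}$.

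In range (I), take $\Gamma=\gamma_\lambda$ and open a lens around it.

In range (III), $\Gamma$ follows $\gamma_1$, goes up the vertical ray from $-\overline{z_*}$ to $i\infty$, returns along the vertical ray to $z_*$, and follows $\gamma_2$. This is allowed because $e^{i\omega z}$ decays along the rays. We open lenses around $\gamma_1$ and $\gamma_2$, and take discs of radius $\asymp1/\lambda$.

In range (II), we first fix a further small disc $\D$ around $2i/\lambda_c$, on which Lemma~\ref{lem:normal} applies. The contour $\Gamma$ follows $\gamma_{\lambda_c}$, except for a detour below $\D$. We open one lens around $\Gamma$. Its lower lip also passes below $\D$, while its upper lip crosses $\D$ along the curve where $\mathcal F$ is real. At $\lambda=\lambda_c$ we have $\phi-\phi(z_c)=f_0\mathcal F^2/2$, so this curve leaves $\D$ in the two sectors where $\re\phi>0$ that are adjacent to $\gamma_{\lambda_c}$. The number $\eta$ is chosen after $\D$ and the contours. For small $\eta$, the segment $J$ lies well inside $\D$.

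As usual, inside the discs around the endpoints the contours are adjusted to the local conformal maps. Define
$$
\widehat Y=Ye^{i\omega z\sigma_3/2}\times\begin{cases}L^{-1}&\text{in the upper part of a lens},\\ L&\text{in the lower part of a lens},\\ I&\text{elsewhere.}\end{cases}
$$
Then $\widehat Y$ has jump $i\sigma_2$ on the part of $\Gamma$ inside the lenses, jump $L$ on the lips, and jump $U$ on the rays.

From now on, in the region between $[-1,1]$ and $\Gamma$ (in $\Lambda_\lambda$, for range (III)), the function $\phi$ is replaced by its continuation $-\phi$ from the lower half plane. Proposition~\ref{prop:arcs} and continuity in $(\lambda,s)$ give, outside the discs,
\begin{equation}\label{eq:signs}
\re\phi\geq c\ \text{ on the lips},\qquad\re\phi\leq-c(1+\Delta)\ \text{ on the rays}.
\end{equation}
The constant is uniform in range (III) because, by Proposition~\ref{prop:arcs}(d), contours chosen for the limit in the variable $\lambda(z\mp1)$ serve for all large $\lambda$. In range (I) it is uniform down to $\lambda=0$ by \eqref{eq:szero}.

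\section{Construction of the Global Parametrix}\label{sec:global}

We seek the global parametrix in the form
\begin{equation}\label{eq:Psi}
\Psi=M\,(e^{n\phi}d)^{\sigma_3},\qquad M(\infty)=I,\qquad\det M=1,
\end{equation}
where the scalar function $d$ grows like $z^{m-n}$.

For an arc from $e_1$ to $e_2$, the standard one-cut matrix is
\begin{equation}\label{eq:onecut}
\frac12\begin{pmatrix}\varsigma+\varsigma^{-1}&-i(\varsigma-\varsigma^{-1})\\ i(\varsigma-\varsigma^{-1})&\varsigma+\varsigma^{-1}\end{pmatrix},\qquad\varsigma=\Big(\frac{z-e_2}{z-e_1}\Big)^{1/4}.
\end{equation}
It has jump $i\sigma_2$ on the arc. Its entries have no finite zeros, since $\varsigma^4\neq1$. In range (I) we take $d=1$ and let $M$ be this matrix for the arc $\gamma_\lambda$, so that $M_{11}=(\Phi/2w)^{1/2}$. The rest of this section concerns ranges (II) and (III).

\subsection{Step One: Theta Functions}
We return briefly to the cuts $[-1,1]\cup\Gamma_0\cup J$, oriented from $-1$ to $1$ on the interval and from $-1$ to $z_*$ on $\Gamma_0\cup J$. Assume $s>0$. With $W^{1/2}\sim z$, the boundary values satisfy
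$$
\begin{array}{llll}
\text{on }(-1,1):&u_++u_-=0,&\phi_++\phi_-=0,&W_+^{-1/2}=-iW_-^{-1/2},\\[2pt]
\text{on }J:&u_++u_-=2\log q,&\phi_++\phi_-=2h+i\pi,&W_+^{-1/2}=-iW_-^{-1/2},\\[2pt]
\text{on }\Gamma_0:&u_+-u_-=2\pi i,&\phi_+-\phi_-=-2\pi i\epsilon,&W_+^{-1/2}=-W_-^{-1/2}.
\end{array}
$$
For real $\nu$ and $t\neq0$, let
$$
T_{\nu,t}(v)=\sum_{j\in\Z}t^jq^{(j-\nu)^2}e^{-(j-\nu)v},\qquad K_{\nu,t}=T_{\nu,t}/S .
$$
Then $T=T_{\nu,t}$, where we set $\nu=0$ in range (II) and $t=(-1)^n$ in range (III). In both ranges, $n\epsilon-\nu$ is an integer and $t$ has the sign of $(-1)^n$. Shifting the index of summation gives
\begin{gather*}
S(v+2\pi i)=-S(v),\qquad S(v+2\log q)=-q^{-1}e^{-v}S(v),\\
K_{\nu,t}(v+2\pi i)=-e^{2\pi i\nu}K_{\nu,t}(v),\qquad K_{\nu,t}(v+2\log q)=-tK_{\nu,t}(v).
\end{gather*}
By Jacobi's triple product, all zeros of $S$ and $T_{\nu,t}$ are simple. Those of $S$ form the lattice $2\pi i\Z+2\Z\log q$, and those of $T_{\nu,t}$ are given by
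\begin{equation}\label{eq:zerosT}
e^v=-t\,q^{2l+1-2\nu},\qquad l\in\Z .
\end{equation}

The Abel map $v$ is a bijection from the Riemann surface of $W$ onto $\C$ modulo this lattice. The circle $i\R\cup\{\infty\}$ has two lifts to the surface. One of them is obtained by continuation from $\infty$ as in Section~2. On it $dv$ is real, so it is mapped onto $\{\im v=0\}$. The other is mapped onto $\{\im v=\pi\}$, because exchanging the sheets sends $v$ to $-v-2u(\infty)$. So \eqref{eq:zerosT} shows that $T_{\nu,t}(v(z))$ has no zero on $\Omega_\delta\cup\{\infty\}$ if $t>0$. If $t<0$, it has exactly one zero $a$ on the first lift and no other.

For $q=0$ the same conclusions follow from \eqref{eq:szero} and \eqref{eq:TII}. In that case $e^v$ is a M\"obius function of $\Phi$, which maps the first lift, with $z_c$ removed, onto $(0,\infty)$.

\subsection{Step Two: The Parametrix}
Write $u_\infty=u(\infty)$. For even $n$ let $d=1$ and $(\nu',t')=(\nu,t)$. For odd $n$ let
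\begin{equation}\label{eq:d}
d=e^{\theta u}\,\frac{S(u+u_\infty)}{S(u-u_\infty)},\qquad\nu'=\nu-\theta,\qquad t'=-\beta^2q^{-2\theta}\,t,
\end{equation}
where $\theta=0$ in range (II) and $\theta=\log\beta/\log q$ in range (III). In all cases $t'>0$, and $t'=1$ in range (III). The function $d$ has no finite zeros or poles. It satisfies $d_+d_-=1$ on $(-1,1)$, $d_+d_-=t/t'$ on $J$, and $d_+=e^{2\pi i(\nu-\nu')}d_-$ on $\Gamma_0$.

With $K=K_{\nu',t'}$, set
\begin{equation}\label{eq:M}
M=\frac{-ibS'(0)}{T_{\nu',t'}(0)\,W^{1/2}}\begin{pmatrix}K(u-u_\infty)&iK(-u-u_\infty)\\ iK(u+u_\infty)&-K(u_\infty-u)\end{pmatrix}.
\end{equation}
This is the familiar expression of such a parametrix through the Szeg\H o kernel; see \cite{Ko}. It is always defined, because $T_{\nu',t'}(0)$ is a sum of positive terms.

Since $v=-ib/z+\Boh(z^{-2})$, we have $M(\infty)=I$. Each row of $M$ has the form $W^{-1/2}(F(u),iF(-u))$, where $F$ has the same multipliers as $K$. The relations of Step One therefore show that the jumps of $Md^{\sigma_3}$ are
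\begin{equation}\label{eq:jumpsM}
i\sigma_2\ \text{ on }(-1,1),\qquad\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}\ \text{ on }J,\qquad e^{2\pi i\nu\sigma_3}\ \text{ on }\Gamma_0 .
\end{equation}
The singularities of $M$ at the four branch points are at most inverse fourth roots. Liouville's theorem gives $\det M=1$.

In range (II), formulas \eqref{eq:d} and \eqref{eq:M} involve $t$ only through the series \eqref{eq:TII}. For odd $n$ its coefficients are replaced by $t'_\pm=-\beta^{\pm2}t_\pm$. So, away from $z_c$, these formulas extend continuously to all parameters $(\lambda,s,t_+,t_-)$ with $t_+t_-=q^2$ and $(-1)^nt_\pm\geq0$, including $s=0$. This defines $M$ and $d$ when $k=0$.

Now define $\Psi$ by \eqref{eq:Psi}. It has no jump on $\Gamma_0$. In range (III) its jump on $J$ is $(i\sigma_2)^{-1}$. In the region where $\phi$ was replaced by $-\phi$, we replace $\Psi$, $M$ and $d$ by $\Psi(i\sigma_2)^{-1}$, $M(i\sigma_2)^{-1}$ and $1/d$. In range (III) we take $\Gamma_0=\gamma_1$ for this purpose. Identity \eqref{eq:Psi} is preserved. The new $\Psi$ has jump $i\sigma_2$ on the part of $\Gamma$ inside the lenses, and it is analytic elsewhere, except on $J\subset\D$ in range (II).

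Comparing the series term by term and using $e^{2u_\infty}=-\beta^2$, we see for odd $n$ that $e^{\theta v}T_{\nu',t'}(v+2u_\infty)$ is a constant multiple of $T(v)$. Therefore
\begin{equation}\label{eq:rows}
e^{i\omega z/2}\PP_n\ \text{ is a constant multiple of }\ \begin{cases}\Psi_{11}&\text{if }m=n,\\ \Psi_{21}&\text{if }m=n+1.\end{cases}
\end{equation}

\subsection{Step Three: Uniform Bounds}
Let $\Sigma$ consist of the boundaries of the discs, together with the parts of the lips and rays outside the discs.

\begin{prop}\label{prop:bounds}
In all three ranges, the following hold uniformly.
\begin{enumerate}[(a)]
\item On $\Sigma$ we have $M=\Boh(1)$ and $|d|^{\pm1}\leq C(1+\Delta)^C$.
\item On $\Omega_\delta$ we have $M=I+\Boh(1/\Delta)$ and $|M_{11}|\geq c$.
\item If $m=n+1$, then $|M_{21}|\geq c\,\chi(z,a)/\Delta$ on $\Omega_\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following consequence of Hurwitz's theorem.

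\smallskip
\noindent{\bf H.} \emph{Suppose that holomorphic functions $f_l$ converge locally uniformly to $f\not\equiv0$ on a domain of the sphere. Suppose that $f_l$ has no zero, except possibly a simple one at $a_l$. Then $|f_l|\geq c\,\chi(\cdot,a_l)$ on each compact subset, for large $l$.}
\smallskip

Indeed, a zero of $f$ must be simple and be the limit of the $a_l$, and one can divide it out.

\emph{Bounded $\lambda$.} Range (I) is clear from \eqref{eq:onecut}. In range (II), the parameters $(\lambda,s,t_\pm)$ lie in a compact set by Lemma~\ref{lem:tbound}, and $T_{\nu',t'}(0)\geq1$. In range (III) with $\lambda$ bounded, $M$ depends only on $\lambda$ and on $\nu'$ modulo $1$, which again lie in a compact set. In both cases $M$ and $d$ depend continuously on the parameters. This gives (a) and the first part of (b). The entry $M_{11}$ has no zeros by Step One and equals $1$ at infinity, which gives the rest of (b).

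By \eqref{eq:rows}, the function $(z-1)M_{21}$ is holomorphic at infinity and can vanish only at $a$. By \eqref{eq:M}, it is not identically zero for any value of the parameters. So {\bf H} gives (c). In range (II), the domain used here is the exterior of a thin Jordan neighborhood of $\gamma_{\lambda_c}$ that contains the lens and the discs.

\emph{Large $\lambda$.} The function $e^{n\phi}d$ is now analytic off $\gamma_1\cup\gamma_2$. The product of its boundary values on $\gamma_j$ is a constant $\varpi_j$ of modulus one. Hence the jump of $M$ on $\gamma_j$ is $\varpi_j^{\sigma_3/2}i\sigma_2\,\varpi_j^{-\sigma_3/2}$. Let $N_j$ be the matrix \eqref{eq:onecut} for the arc $\gamma_j$, conjugated in the same way by $\varpi_j^{\sigma_3/2}$.

Consider the matrix that equals $MN_j^{-1}$ in the disc of radius $\frac12$ around $(-1)^j$, for $j=1,2$, and equals $M$ outside these two discs. Its singularities at the branch points are removable, and its jumps on the two circles are $I+\Boh(1/\lambda)$. The small norm theorem gives
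$$
M=\big(I+\Boh(\lambda^{-1})\big)N_j\ \text{ in the discs},\qquad M=I+\Boh\Big(\frac1{\lambda(1+|z|)}\Big)\ \text{ outside}.
$$
By Proposition~\ref{prop:arcs}(d), $N_j$ is bounded on $\Sigma$. On the part of $\Omega_\delta$ inside the $j$th disc, it satisfies $N_j=I+\Boh(1/\Delta)$, $|(N_j)_{11}|\asymp1$ and $|(N_j)_{21}|\asymp1/\Delta$. This proves (b) and the bound for $M$ in (a).

It also gives $|M_{21}|\geq c/\Delta$ for $z\in\Omega_\delta$ with $|z\mp1|\leq r_0$, if $r_0$ is a small fixed number. On the domain $\{|z-1|>r_0/2,\ |z+1|>r_0/2\}$ of the sphere, the functions $\lambda(z-1)M_{21}$ are bounded. They stay away from zero on the circles of radius $r_0$. So {\bf H} gives (c).

It remains to bound $d$ for odd $n$. By \eqref{eq:d}, $d'/d=(z-z_1)/W$ for some constant $z_1$. By the choice of $\theta$, all periods of this differential are imaginary, and $|d|=1$ at the branch points. Only one $z_1$ gives imaginary periods, so $z_1=iy_1$ is imaginary by symmetry. Computing the period around $\gamma_2$ as in Lemma~\ref{lem:periods} gives
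$$
\mathrm{p.v.}\int_\R\frac{y-y_1}{|W(iy)|}\,dy=0,
$$
and hence $y_1=\Boh(1)$. Consequently $|d'/d|\leq C|z-1|^{-1/2}|z-z_*|^{-1/2}$ in the right half plane, and similarly in the left one. Integration gives $\big|\log|d|\big|\leq C\log(2+\Delta)$.
\end{proof}

\section{Asymptotic Analysis -- Part II}\label{sec:local}

We write $\mathbf M=Md^{\sigma_3}$, so that $\Psi=\mathbf Me^{n\phi\sigma_3}$. By Proposition~\ref{prop:bounds}, $\mathbf M$ and $\mathbf M^{-1}$ are bounded on the boundary of every disc.

\subsection{Hard and Soft Edges}
At $\pm1$ we use the Bessel parametrix \cite[Section~6]{KMVV}. At $z_*$ and $-\overline{z_*}$, in range (III), we use the Airy parametrix \cite{DKMVZ}. Both are written out for the present weight in \cite[Section~7.1]{CS}.

What we need from them is the following. Let $e$ be one of these points, and let $\phi_e=\int_e^z\xi\,dz$. Suppose that $\Psi$ has jump $i\sigma_2$ on $\Gamma$ and at most an inverse fourth root singularity at $e$. Then there is a matrix $\Psi_e$ in the disc around $e$, with the same jumps and local behavior as $\widehat Y$, such that on the boundary circle
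$$
\Psi_e=\Psi\,e^{-n\phi_e\sigma_3}\big(I+\Boh(1/n)\big)e^{n\phi_e\sigma_3}.
$$
The error depends only on the conformal map $\phi_e^2$ or $\phi_e^{2/3}$. After scaling $z-e$ by $1+\lambda$, these maps form a compact family, by \eqref{eq:scaled} in the case of large $\lambda$. Since $\phi-\phi_e$ is an imaginary constant, we obtain, uniformly on the circle,
\begin{equation}\label{eq:match}
\Psi_e\Psi^{-1}=\mathbf M\big(I+\Boh(1/n)\big)\mathbf M^{-1}=I+\Boh(1/n).
\end{equation}

\subsection{The Breaking Point}
In range (II), the only jump of $\widehat Y$ in $\D$ is $L$, on the upper lip. Let $Y^H(X)$ solve the problem of Fokas, Its and Kitaev of degree $k$ for the weight $e^{-X^2/2}$ on $\R$. Put
$$
H=\sigma_1Y^He^{-X^2\sigma_3/4}\sigma_1,\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Then $H_+=H_-L$ on $\R$. Introduce
$$
\varrho=(X^2-4k)^{1/2},\qquad Z=\frac{X+\varrho}{2},\qquad\varphi=\frac{X\varrho}{4}-k\log Z+\frac k2,
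$$
so that $\varphi'=\varrho/2$, and let
$$
N=\Big(\frac Z\varrho\Big)^{1/2}\Big(I+\frac BZ\Big),\qquad B=\begin{pmatrix}0&\alpha_2\\ \alpha_1&0\end{pmatrix},\qquad\alpha_1=\frac{i\,k!}{\sqrt{2\pi}},\qquad\alpha_2=\frac{k}{\alpha_1}.
$$
The following estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hermite}
There are absolute constants $C_0$ and $C$ such that, for all integers $k\geq0$ and $|X|^2\geq C_0(k+1)$, the matrix $V=N^{-1}He^{-\varphi\sigma_3}$ satisfies
$$
|V_{11}-1|+|V_{22}-1|\leq\frac{Ck}{|X|^4},\qquad|V_{12}|\leq\frac{C|\alpha_2|}{|X|^3},\qquad|V_{21}|\leq\frac{C|\alpha_1|}{|X|^3}.
$$
\end{lemma}

Set $X=\sqrt{2nf_0}\,\mathcal F(z-z_c)$. Since $2nf_0s=4k$, Lemma~\ref{lem:normal}(b) gives $n\phi=\varphi(X)+A$ modulo $2\pi i$, for a constant $A$. Evaluating at $z_*$, where $X=2\sqrt k$, we find
$$
e^{-2A}=(-1)^ne^{-2nh}(e/k)^k,
$$
where the last factor is $1$ if $k=0$. The definition of $t_\pm$ was made so that, by Lemma~\ref{lem:normal}(a),
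\begin{equation}\label{eq:alpha}
e^{-2A}\alpha_1=i\sqrt n\,e^{-\ell}\,t_+,\qquad e^{2A}\alpha_2=-i\sqrt n\,e^{-\ell}\,t_- .
\end{equation}
Let $\widetilde N=e^{A\sigma_3}N(X)e^{-A\sigma_3}$, with its cut moved onto $J$, and let $E=\mathbf M\widetilde N^{-1}$. By \eqref{eq:alpha}, both factors of $E$ depend only on $(\lambda,s,t_+,t_-)$ and on the parity of $n$. They are defined for all small $s\geq0$, and near $\partial\D$ they depend continuously on these parameters.

We claim that $E$ is holomorphic in $\D$. Suppose first that $s>0$. On the cut we have $Z_+Z_-=k$ and
$$
(Z/\varrho)^{1/2}_+=-i\,\frac{Z_+}{\sqrt k}\,(Z/\varrho)^{1/2}_- .
$$
By \eqref{eq:alpha}, $e^{-2A}\alpha_1=i\sqrt k\,t$. It follows that $\widetilde N$ has the jump $\left(\begin{smallmatrix}0&-1/t\\t&0\end{smallmatrix}\right)$ on $J$, which is the jump \eqref{eq:jumpsM} of $\mathbf M$. The singularities of $E$ at the endpoints of $J$ are at most inverse square roots, hence removable. If $s=0$, the parameters $(\lambda,0,t_+,0)$ are the limit of $(\lambda,s,t_+,q^2/t_+)$ as $s\searrow0$. The claim then follows from the maximum principle.

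The local parametrix is $\Psi_\D=E\,e^{A\sigma_3}H(X)$. It has the same jump as $\widehat Y$ in $\D$, and
$$
\Psi_\D\Psi^{-1}=\mathbf M\,e^{A\sigma_3}Ve^{-A\sigma_3}\,\mathbf M^{-1}.
$$
On $\partial\D$ we have $|X|^2\asymp n$. Since $k/n$ is small when $\eta$ is small, Lemma~\ref{lem:hermite} applies for large $n$. The diagonal entries of $V-I$ are $\Boh(k/n^2)$. By \eqref{eq:alpha}, the off-diagonal entries of $e^{A\sigma_3}Ve^{-A\sigma_3}$ are $\Boh(|t_\pm|/n)$. So Lemma~\ref{lem:tbound} gives
\begin{equation}\label{eq:matchD}
\Psi_\D\Psi^{-1}=I+\Boh(1/n)\quad\text{on }\partial\D .
\end{equation}

\subsection{Final Transformation}
Let $\mathfrak c$ be the limit of $e^{n\phi}d\,z^{-m}e^{-i\omega z/2}$ at infinity. Put $R=\mathfrak c^{\sigma_3}\widehat Y\Psi^{-1}$ outside the discs, and use the local parametrices in place of $\Psi$ inside them. The problem for $Y$ is equivalent to a problem for $R$, with $R(\infty)=I$ and jumps only on $\Sigma$.

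On the circles these jumps are $I+\Boh(1/n)$, by \eqref{eq:match} and \eqref{eq:matchD}. On the lips and rays they are $\Psi L\Psi^{-1}$ and $\Psi U\Psi^{-1}$. By \eqref{eq:signs} and Proposition~\ref{prop:bounds}(a), the latter are $I+\Boh(e^{-cn(1+\Delta)})$.

In the variable $(1+\lambda)z$, the jumps therefore differ from $I$ by $\Boh(1/n)$ in $L^1\cap L^\infty$. In this variable $\Sigma$ consists of a bounded number of uniformly smooth arcs and rays, so its Cauchy operators are uniformly bounded in $L^2$. The small norm theorem \cite{DKMVZ} shows that $R$ exists for all $n\geq n_0$ and all $\omega\geq0$, and that
\begin{equation}\label{eq:R}
R=I+\Boh\Big(\frac1{n\Delta}\Big)\quad\text{on }\Omega_\delta .
\end{equation}
The bound holds up to the rays, because their jumps are analytic and the rays may be displaced.

\section{Asymptotics of the Kissing Polynomials}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
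Since $R$ exists, so does $Y$. Hence $D_m\neq0$, and $P_n$ is unique up to a factor. On $\Omega_\delta$,
\begin{equation}\label{eq:Y}
Y=\mathfrak c^{-\sigma_3}RM\big(e^{n\phi-i\omega z/2}d\big)^{\sigma_3}.
\end{equation}
By \eqref{eq:rows}, after normalization $P_n/\PP_n$ equals $(RM)_{11}/M_{11}$ if $m=n$, and $(RM)_{21}/M_{21}$ if $m=n+1$. By \eqref{eq:R}, $RM=M+\Boh(1/(n\Delta))$. Parts (b) and (c) of Proposition~\ref{prop:bounds} now give \eqref{eq:even} and \eqref{eq:odd}.
\end{proof}

We will also use the function $G=g+\frac\lambda2\im z$. It is continuous, harmonic off $\gamma_\lambda$, and equal to $\log|z|+\Boh(1)$ at infinity.

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
By Theorem~\ref{thm:main}, a zero in $\Omega_\delta$ can occur only for odd $n$, and only where $\chi(z,a)\leq C/n$. Apply the theorem with $\delta/2$, and use Rouch\'e's theorem on a circle $\chi(z,a)=C'/n$ with $C'$ large. This shows that there is at most one such zero. It is imaginary because the zeros of $P_n$ are symmetric under $z\mapsto-\overline z$.

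Suppose that $\omega/n\to\lambda$, and let $\mu$ be a weak limit of the zero counting measures. Since $\delta$ is arbitrary, $\mu$ is a probability measure on $\gamma_\lambda$. Fix $z$ and $z_0$ off $\gamma_\lambda\cup i\R$. Then \eqref{eq:Y} and Proposition~\ref{prop:bounds} give
$$
\frac1n\log\left|\frac{P_n(z)}{P_n(z_0)}\right|\to G(z)-G(z_0).
$$
The possible outlying zero does not affect this limit. Hence $\int\log|z-y|\,d\mu(y)$ equals $G$ plus a constant almost everywhere. Taking the Laplacian and using Proposition~\ref{prop:arcs}(b), we get $d\mu=\pi^{-1}|\xi|\,|dz|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Choose $\delta<\dist(\mathcal C,\mathcal K)$. Then $\mathcal C\subset\Omega_\delta$, and $\mathcal C$ surrounds all zeros of $p_n$. By Hermite's interpolation formula, the quadrature error is
$$
-\oint_{\mathcal C}\frac{f(z)}{p_n(z)}\left(\frac1{2\pi i}\int_{-1}^1\frac{p_n(y)e^{i\omega y}}{y-z}\,dy\right)dz .
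$$
The expression in parentheses is $Y_{12}$, except on the parts of $\mathcal C$ that lie between the two rays in range (III). There it is $Y_{12}+p_ne^{i\omega z}$.

On those parts $|\re z|<1$, so $\im z\geq c$. The extra term therefore contributes $\Boh(e^{-c\omega})\max_{\mathcal C}|f|$. This obeys the claimed bound, because $\omega\geq\lambda_cn$ and $e^{-y}\leq((n+1)/y)^{n+1}$ for $y>0$.

For the main term, \eqref{eq:Y} and Proposition~\ref{prop:bounds}(b) give
$$
\left|\frac{Y_{12}}{Y_{11}}\right|\leq\frac{C}{1+\lambda}\exp\big(-2n(\re\phi+\tfrac\lambda2\im z)\big)\quad\text{on }\mathcal C .
$$
In ranges (I) and (III) the exponent is $-2nG$. In range (II), $\re\phi+\frac\lambda2\im z$ is uniformly close to the function $G$ for $\lambda=\lambda_c$, provided that $\eta$ is small.

Since $\gamma_\lambda$ lies in the closed upper half plane, $G\geq0$ on $\gamma_\lambda$. By the minimum principle, $G>0$ elsewhere. So $G\geq c$ on $\mathcal C$ for bounded $\lambda$. For large $\lambda$, the function $G-\frac12\log|\lambda(z^2-1)|$ is harmonic outside the two discs $|z\mp1|\leq C/\lambda$, including at infinity. It is bounded below on their boundaries. Hence $G\geq\frac12\log\lambda-C$ on $\mathcal C$. These two lower bounds for $G$ prove the theorem.
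\end{proof}

\section{The Kissing Points}\label{sec:kiss}

In this section we prove Theorem~\ref{thm:kiss}. Let $n$ be odd and large, take $\delta=\frac12$, and fix a small $\eta$. Applying Theorem~\ref{thm:main} also with $\eta/2$, we may use formula (III) for all $\lambda\geq\lambda_c+\eta/2$. Put
$$
\widehat\omega_j=\omega^0_{n,j}-\frac{\log\rho_j}{b_{n,j}},\qquad I_j=\{\omega:\ |\omega-\widehat\omega_j|\leq C_1/n\},
$$
where $C_1$ is a large constant. We show that every nonnegative zero of $D_n$ lies in some $I_j$, and that each $I_j$ contains exactly one.

\subsection{Step One: Localization}
If $D_n(\omega)=0$, then $\deg P_n<n$. Letting $z\to\infty$ in Theorem~\ref{thm:main} shows that $\lambda$ is not in range (I), and that
\begin{equation}\label{eq:ainf}
\chi(a,\infty)\leq C/n .
\end{equation}

\emph{Range} (III). By \eqref{eq:zerosT}, $v(a)\equiv(1-2\nu)\log q$ modulo $2\log q$. By \eqref{eq:q} and Proposition~\ref{prop:boutroux}, $|dv|/\log(1/q)\asymp|dy|/(1+y^2)$ on the imaginary axis. Thus
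$$
\chi(a,\infty)\asymp\dist\big(\nu,\Z+\tfrac12\big).
$$
Also $d\nu/d\omega=\epsilon_*'\asymp1$. In this range $j\geq cn\lambda$ and $b\geq2/\lambda$, so $\widehat\omega_j-\omega^0_{n,j}=\Boh(1/n)$. Hence \eqref{eq:ainf} forces $\omega\in I_j$ for some $j$.

\emph{Range} (II). Regard $h$ as a function of $(\lambda,\epsilon)$, and set
$$
\mathcal E(\nu)=-2nh(\lambda,\nu/n)-\nu\log\nu+\nu,\qquad E_j(\omega)=\mathcal E\big(j-\tfrac12\big)+\log\frac{(j-1)!}{\sqrt{2\pi}}.
$$
By \eqref{eq:dh} and Lemma~\ref{lem:normal}(a),
\begin{equation}\label{eq:Eprime}
\mathcal E'(\nu)=-\log n+2\ell(\lambda,\nu/n).
\end{equation}
The definition of $t_\pm$ can be written as
\begin{align*}
\log|t_+|&=\mathcal E(k)+\log\frac{k!}{\sqrt{2\pi n}}+\ell(\lambda,k/n),&&k\geq0,\\
-\log|t_-|&=\mathcal E(k)+\log\frac{(k-1)!\sqrt n}{\sqrt{2\pi}}-\ell(\lambda,k/n),&&k\geq1 .
\end{align*}
Integrating \eqref{eq:Eprime} from $k$ to $k\pm\frac12$ gives
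\begin{equation}\label{eq:tE}
\log|t_+|=E_{k+1}+\Boh(1/n),\qquad-\log|t_-|=E_k+\Boh(1/n).
\end{equation}
The real zeros of $T$ are $\log|t_+|+2l\log q$ and $-\log|t_-|-2l\log q$, with $l\geq0$; only $\log|t_+|$ occurs if $q=0$. Since $q$ is small and $|t_\pm|\leq C_*$,
$$
\chi(a,\infty)\asymp\min\big\{1,\ \big|\log|t_+|\big|,\ \big|\log|t_-|\big|\big\}.
$$
So \eqref{eq:ainf} forces $E_j(\omega)=\Boh(1/n)$ for some $j\geq1$. Now $E_j(\omega^0_{n,j})=\log\rho_j$, and \eqref{eq:dh} gives $E_j'=b\asymp1$ and $E_j''=\Boh(1/n)$. Therefore $E_j$ vanishes within $\Boh(1/n)$ of $\widehat\omega_j$, and again $\omega\in I_j$.

The intervals $I_j$ are disjoint and increase with $j$. Indeed, in range (III) the points $\omega^0_{n,j}$ are spaced at least $c$ apart, and they are shifted by $\Boh(1/n)$. In range (II) the shifts are bounded independently of $\eta$, while by \eqref{eq:epsprime} the spacing is as large as we wish for small $\eta$.

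\subsection{Step Two: Existence}
On each $I_j$ we use a single formula for $\PP_n$. This is either formula (III), or formula (II) with $k=j-1$. The latter is allowed because $|t_+|=1+\Boh(1/n)$ by \eqref{eq:tE}, and $t_-=q^2/t_+$ is small.

By Step One, $\chi(a,\infty)=\Boh(1/n)$ on $I_j$, and $\chi(a,\infty)\geq cC_1/n$ at its endpoints. Moreover, $T(0)$ has opposite signs at the two endpoints. In case (III) this is because $T(0)$ has a simple zero at $\nu=j-\frac12$. In case (II), the triple product shows that $T(0)$ has the sign of $1-|t_+|$.

Heine's formula gives a solution of \eqref{eq:orth} that depends analytically on $\omega$:
$$
\widetilde p_n(z)=\frac1{n!}\int_{[-1,1]^n}\prod_l(z-y_l)e^{i\omega y_l}\prod_{l<l'}(y_l-y_{l'})^2\,dy=D_nz^n+iD_n'z^{n-1}+\cdots .
$$
It is not identically zero, because $\int_{-1}^1\widetilde p_nz^ne^{i\omega z}dz=D_{n+1}\neq0$. By symmetry, $D_n$ and $i^n\widetilde p_n(-iy)$ are real for real $y$. By \eqref{eq:odd}, $\widetilde p_n(-i)\neq0$ on $I_j$. So
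$$
F(\omega)=\frac{D_n(\omega)}{i^n\widetilde p_n(-i)}=\lim_{y\to+\infty}\frac{P_n(-iy)}{y^nP_n(-i)}
$$
is a smooth real function on $I_j$, with the same zeros as $D_n$.

On the negative imaginary axis, $\PP_n/T(v)$ does not vanish and has constant argument. If $C_1$ is large, \eqref{eq:odd} therefore shows that $F$ has the sign of $T(0)/T(v(-i))$ at the endpoints of $I_j$. The denominator is real and does not vanish on $I_j$. Hence $F$ changes sign, and $D_n$ has a zero in $I_j$.

\subsection{Step Three: Uniqueness}
At a zero of $D_n$, the polynomial $\widetilde p_n$ has degree at most $n-1$ and satisfies the orthogonality conditions of degree $n-1$. Since $n-1$ is even, $\widetilde p_n=iD_n'\,p_{n-1}$. In particular $D_n'\neq0$, so the zero is simple, and
$$
F'(\omega)=-\frac{1}{i^{n-1}p_{n-1}(-i)} .
$$
The real function $i^{n-1}p_{n-1}(-iy)$ is positive for large $y$. By \eqref{eq:even} it has no zero for $y\geq1$. Thus $F'<0$ at every zero of $F$ in $I_j$, and there can be only one such zero. This proves \eqref{eq:kiss}.

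Finally, let $j$ be fixed. Integrating \eqref{eq:Eprime} from $0$ to $j-\frac12$ gives
$$
E_j=-2nh_0(\lambda)-\big(j-\tfrac12\big)\big(\log n-2\ell(\lambda,0)\big)+\log\frac{(j-1)!}{\sqrt{2\pi}}+\Boh(1/n).
$$
We have $-2h_0(\lambda)=b_c(\lambda-\lambda_c)+\Boh((\lambda-\lambda_c)^2)$. So the equation $E_j=\Boh(1/n)$ first gives $\lambda-\lambda_c=\Boh(\log n/n)$. Together with Lemma~\ref{lem:normal}(a), it then gives \eqref{eq:kissfixed}. The proof of Theorem~\ref{thm:kiss} is complete.

\appendix

\section{A Uniform Estimate for Hermite Polynomials}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:hermite}]
The monic Hermite polynomial of degree $k$ has squared norm $\sqrt{2\pi}\,k!$. Together with parity, this gives
$$
H=\big(I+B/X+\Boh(X^{-2})\big)X^{-k\sigma_3}e^{X^2\sigma_3/4},\qquad X\to\infty .
$$
Since the jump of $H$ is constant, Liouville's theorem yields
$$
H'=\mathcal AH,\qquad\mathcal A=\begin{pmatrix}X/2&-\alpha_2\\ \alpha_1&-X/2\end{pmatrix}.
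$$
Using $B^2=kI$ and $Z\pm k/Z=X,\varrho$ respectively, one checks that
$$
\det N=1,\qquad\mathcal AN=\tfrac12\varrho N\sigma_3,\qquad N^{-1}N'=-B/\varrho^2 .
$$
Also $e^\varphi\sim X^{-k}e^{X^2/4}$. Hence $V\to I$ at infinity, and
$$
V_{12}'=\varrho V_{12}+\frac{\alpha_2}{\varrho^2}V_{22},\quad V_{22}'=\frac{\alpha_1}{\varrho^2}V_{12},\qquad V_{21}'=-\varrho V_{21}+\frac{\alpha_1}{\varrho^2}V_{11},\quad V_{11}'=\frac{\alpha_2}{\varrho^2}V_{21}.
$$

Let $X$ lie in the closed first quadrant. The second column of $H$ is entire, and we integrate the first pair of equations along the ray $X(\tau)=X+\tau e^{-i\pi/8}$, $\tau\geq0$. On this ray $|X(\tau)|\geq c(|X|+\tau)$. If $C_0$ is large, then also $|\varrho|\asymp|X(\tau)|$ and $\re(\varrho\, e^{-i\pi/8})\geq c|X(\tau)|$.

Let $\mathfrak m<\infty$ be the supremum of $|V_{22}|$ on the ray. At any point $X'$ of the ray,
$$
|V_{12}(X')|=\left|\int_{X'}^\infty e^{-\int_{X'}^{y}\varrho}\,\frac{\alpha_2V_{22}}{\varrho^2}\,dy\right|\leq\frac{C|\alpha_2|\,\mathfrak m}{|X'|^3}.
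$$
Integrating the equation for $V_{22}$ then gives $|V_{22}(X')-1|\leq Ck\,\mathfrak m\,|X|^{-4}$. For large $C_0$ this implies $\mathfrak m\leq2$, and the bounds for the second column follow.

For the first column we use the ray $X+\tau e^{5\pi i/8}$. It stays in the upper half plane, where this column is analytic, and $\re(\varrho\,e^{5\pi i/8})\leq-c|X(\tau)|$ on it. The same argument then applies to the second pair of equations. In the other quadrants we use the reflected rays.
\end{proof}

\end{document}
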